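\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}}

\title{\bf Simplifying Proportionality Proofs in Temporal Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phillips, Elkind, Teh, and W\k{a}s showed that two strengthenings of extended justified representation (EJR), called EJR+ and full justified representation (FJR), can be satisfied in every temporal election with approval ballots. We derive both facts from one inequality, which comes from counting the gains and losses of a single voter. It gives a short, self-contained proof of their theorem that local search Proportional Approval Voting (PAV) provides EJR+ for every threshold below $1/\ell^2$, where $\ell$ is the number of rounds. It also shows that PAV, with ties broken against one fixed voter, provides FJR. The latter outcome is even core stable, so the temporal core is never empty.
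\end{abstract}

\section{Introduction}

\emph{Proportional representation} asks that a group of like-minded voters influence a collective decision to an extent that matches its size. In multiwinner voting with approval ballots, this idea is expressed by axioms such as EJR, EJR+, FJR, and core stability \citep{aziz2017,brill2023,peters2021}. The same concern arises when an electorate takes a series of decisions, one per round, and opinions change between rounds. This is the setting of \emph{temporal voting}.

\citet{phillips2025} formulated EJR+, FJR, and core stability for this setting and proved that the first two are always satisfiable. For EJR+, they analyze local search PAV. One case of their proof is delegated to the EJR theorem of \citet{chandak2024}, and the other is a round-by-round estimate of the PAV score. For FJR, they use a separate argument about a two-stage greedy rule. They leave the existence of core stable outcomes open.

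\subsection{Our Contributions}

In Section~\ref{sec:ejr}, we reprove their EJR+ theorem \citep[Theorem~3.9]{phillips2025}, for the same rule and the same range of thresholds. The usual averaging argument for PAV shows only that some change of a single round does not \emph{decrease} the score, and the difficulty is to obtain a definite increase. We do the accounting one voter at a time, using
\[
\frac{d}{u}\le\frac{d+1}{u+1}\qquad(1\le d\le u)
\]
to put her gains and losses over a common denominator. The resulting bound (Lemma~\ref{lem:swap}) has one spare unit for each voter who loses nothing. The theorem then reduces to checking that a certain integer exceeds $\sigma\tau$, the product of the two cohesiveness parameters. The EJR theorem is no longer needed as an input, and follows as a consequence.

In Section~\ref{sec:fjr}, we apply the same lemma to an outcome of maximum PAV score. With suitable tie-breaking, this one outcome provides EJR+, FJR, and core stability. This reproves the satisfiability of FJR, though by a different rule: we make no claim about the greedy rule. To our knowledge, the existence of core stable outcomes is new. Our proofs do not rely on any outside result.

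\subsection{Related Work}

Justified representation was brought to temporal voting by \citet{bulteau2021}. Averaging the PAV score over a family of swaps, with each voter losing at most $1$ in total, goes back to \citet{aziz2017}, and local search PAV is due to \citet{aziz2018}. \citet{chandak2024} carried both over to temporal EJR, where the members of an agreeing group lose nothing from the swaps. For EJR+, we use the same swaps as \citet{phillips2025}, together with their observation that a round of full agreement supplies an extra approval. Lemma~\ref{lem:swap} lets one count capture both of these sources of slack. As Phillips et al.\ point out, the satisfiability of FJR also follows from work of \citet{masarik2024}.

The closest later work is that of \citet{teh2026}, who computes outcomes providing both EJR+ and FJR in polynomial time. He modifies the rule by subtracting a small multiple of the minimum satisfaction from the score, lowers the threshold to $1/(8\ell^4)$, and analyzes the equality cases of the averaging argument. For the unmodified rule, he refers to Phillips et al. The idea of resolving ties by \emph{lowering} a voter's satisfaction, which we use in Section~\ref{sec:fjr}, appears in his paper. He also shows that some outcome gives every group $S$ a member whose satisfaction is at least $\lfloor D_S/n\rfloor$, where $D_S$ is the largest total satisfaction that $S$ can attain and $n$ is the number of voters. Proposition~\ref{prop:fair} refines this statement by giving each voter her own target level.

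The passage from PAV's marginal weights to core stability follows \citet{brill2024}, who treat the case of ballots that are the same in every round. \citet{fain2018} use similar weights to approximate a different notion of the core. \citet{casey2026} gives a short proof of a related bound for multiwinner PAV, in which a candidate is added and the cheapest seat is then vacated; that step is unavailable when each candidate is tied to a round. The multiwinner core was recently shown to be non-empty by \citet{becker2026}.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$. A \emph{temporal election} $E=(C,N,\ell,A)$ has a finite non-empty set $C$ of candidates, voters $N=[n]$, and $\ell$ rounds. The profile $A$ lists the set $a_{i,q}\subseteq C$, possibly empty, that voter $i$ approves in round $q$. A \emph{group} is a non-empty subset of $N$. A group $S$ \emph{agrees} in round $q$ if $\bigcap_{i\in S}a_{i,q}\ne\varnothing$.

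For $R\subseteq[\ell]$, a \emph{suboutcome} $\xx_R\in C^R$ names a candidate $x_q$ for each $q\in R$, and an \emph{outcome} is a suboutcome with $R=[\ell]$. The \emph{satisfaction} of voter $i$ is $\sat_i(\xx_R)=|\{q\in R:x_q\in a_{i,q}\}|$. The outcome under study is always denoted by $\oo$, and we abbreviate
\[
u_i=\sat_i(\oo).
\]
A \emph{swap} replaces the candidate of $\oo$ in one round and leaves the other rounds as they are.

\subsection*{Proportionality Axioms from Prior Work}

An outcome $\oo$ provides \emph{EJR} if every group $S$ that agrees in $t$ rounds has a member $i$ with $u_i\ge\lfloor t|S|/n\rfloor$ \citep{chandak2024}. The stronger axioms in the next two sections are those of \citet{phillips2025}.

\section{Extended Justified Representation\,+}\label{sec:ejr}

EJR+ also protects groups in which different members agree in different rounds.

\begin{definition}\label{def:ejr}
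Let $\sigma\in[n]$ and $\tau\in[\ell]$. A group $S$ is \emph{$(\sigma,\tau)$-cohesive} if there are $\tau$ rounds in each of which some candidate is approved by at least $\sigma$ members of $S$. An outcome $\oo$ provides \emph{EJR+} if, whenever a $(\sigma,\tau)$-cohesive group $S$ agrees in a round $r$,
\[
\text{(i) } u_i\ge\lfloor\sigma\tau/n\rfloor\text{ for some }i\in S,
\qquad\text{or}\qquad
\text{(ii) every member of $S$ approves $o_r$ in round $r$.}
\]
\end{definition}

This axiom implies EJR. Indeed, a group that agrees in $t\ge1$ rounds is $(|S|,t)$-cohesive, so either (i) holds, or (ii) holds in all $t$ rounds and each member has satisfaction at least $t$.

\begin{definition}
The \emph{harmonic score} of $\oo$ is $\sum_{i\in N}H(u_i)$, where $H(k)=\sum_{j=1}^k 1/j$. The outputs of \emph{$\varepsilon$-lsPAV} are the outcomes at which no swap increases the harmonic score by more than $\varepsilon$.
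\end{definition}

Both of our theorems rest on the following lemma. Each swap in it is applied to $\oo$ itself; the swaps are not performed in sequence.

\begin{lemma}\label{lem:swap}
Fix an outcome $\oo$ and a suboutcome $\xx_R$. For $q\in R$, let $\Delta_q$ be the change in the harmonic score when $o_q$ is swapped for $x_q$. Let $z_i=1$ if none of these swaps lowers the satisfaction of voter $i$, and let $z_i=0$ otherwise. Then
\[
\sum_{q\in R}\Delta_q\;\ge\;\sum_{i\in N}\frac{\sat_i(\xx_R)+z_i}{u_i+1}\;-\;n.
\]
\end{lemma}

\begin{proof}
Fix a voter $i$, and suppose that $g$ of the swaps raise her satisfaction and $d$ lower it. Then $d\le u_i$ and $g-d=\sat_i(\xx_R)-\sat_i(\oo_R)\ge\sat_i(\xx_R)-u_i$. Her gains in score total $g/(u_i+1)$. Her losses total $0$ if $d=0$, and $d/u_i\le(d+1)/(u_i+1)$ otherwise. So her contribution to $\sum_{q\in R}\Delta_q$ is at least
\[
\frac{g-(d+1-z_i)}{u_i+1}\;\ge\;\frac{\sat_i(\xx_R)+z_i}{u_i+1}-1.
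\]
Summing over all voters gives the claim.
\end{proof}

\begin{theorem}[\citealp{phillips2025}]\label{thm:ejr}
If $\varepsilon<1/\ell^2$, then in every temporal election all outputs of $\varepsilon$-lsPAV provide EJR+.
\end{theorem}

\begin{proof}
Suppose that $\oo$ violates EJR+. Then some $(\sigma,\tau)$-cohesive group $S$ agrees in a round $r$ and has $u_i+1\le\lambda:=\lfloor\sigma\tau/n\rfloor$ for all $i\in S$. Choose $\tau$ rounds $R$ and a suboutcome $\xx_R$ such that each $x_q$ is approved by at least $\sigma$ members of $S$. Exchanging one round for $r$ if necessary, we can take $r\in R$, with $x_r$ approved by all of $S$. Then
\begin{equation}\label{eq:count}
\sum_{i\in S}\bigl(\sat_i(\xx_R)+z_i\bigr)
\;\ge\;\sigma\tau+(|S|-\sigma)+\sum_{i\in S}z_i
\;\ge\;\sigma\tau+1,
\end{equation}
because if $|S|=\sigma$, then all of $S$ approves every $x_q$, and so $z_i=1$ on $S$. By Lemma~\ref{lem:swap},
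\[
\sum_{q\in R}\Delta_q\;\ge\;\frac{\sigma\tau+1}{\lambda}-n\;\ge\;\frac1\lambda .
\]
As $\lambda\le\tau\le\ell$, some swap gains at least $1/(\lambda\tau)\ge1/\ell^2>\varepsilon$. Hence $\oo$ is not an output of $\varepsilon$-lsPAV.
\end{proof}

The harmonic score lies between $0$ and $nH(\ell)$. Thus, for $\varepsilon=1/(2\ell^2)$, local search from any outcome stops after at most $2n\ell^2H(\ell)$ swaps, each found by trying $\ell|C|$ possibilities. An EJR+ outcome can therefore be computed in polynomial time. Like the original proof, ours uses only the failure of condition~(i).

\begin{remark}
The same count covers all $\varepsilon<n/\ell^3$, which is a wider range when $n>\ell$. Each swap lowers the satisfaction of at most $|S|-\sigma$ members of $S$, so $\tau(|S|-\sigma)+\sum_{i\in S}z_i\ge|S|\ge\sigma$. The term $1$ in \eqref{eq:count} can thus be replaced by $\sigma/\tau$, and some swap gains at least $\sigma/(\lambda\tau^2)\ge n/\ell^3$. With $\varepsilon=n/(2\ell^3)$, local search makes at most $2\ell^3H(\ell)$ swaps, whatever the number of voters.
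\end{remark}

\section{Full Justified Representation and Core Stability}\label{sec:fjr}

Under the next two axioms, a group names a set of rounds and is allotted a proportional part of it, which it may fill as it likes.

\begin{definition}
An outcome $\oo$ provides \emph{core stability} if for every group $S$ and every $T\subseteq[\ell]$ there is a set $R\subseteq T$ of $\lfloor|T||S|/n\rfloor$ rounds with the following property: for each $\xx_R\in C^R$, some $i\in S$ has $u_i\ge\sat_i(\xx_R)$. It provides \emph{FJR} if the same holds with the last inequality weakened to $u_i\ge\min_{j\in S}\sat_j(\xx_R)$.
\end{definition}

Clearly, core stability implies FJR. In turn, FJR implies EJR: let $T$ consist of the rounds in which $S$ agrees, and fill $R$ with commonly approved candidates.

\citet{teh2026} observed that a local optimum of the harmonic score can violate FJR, because of swaps that leave the score unchanged. We deal with such swaps by breaking ties against voter~$1$.

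\begin{proposition}\label{prop:fair}
Among the outcomes of maximum harmonic score, let $\oo$ be one that minimizes $u_1$. Then every outcome $\xx$ satisfies
\[
\sum_{i\in N}\frac{\sat_i(\xx)}{u_i+1}<n.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:swap} with $R=[\ell]$ gives
\[
\sum_{i\in N}\frac{\sat_i(\xx)}{u_i+1}\;\le\;n+\sum_{q\in[\ell]}\Delta_q-\frac{z_1}{u_1+1}.
\]
Every $\Delta_q$ is at most $0$, so we are done if $z_1=1$. If $z_1=0$, then some swap lowers $u_1$, and this swap has $\Delta_q<0$ by the choice of $\oo$.
\end{proof}

\begin{theorem}\label{thm:core}
In every temporal election, the outcome $\oo$ of Proposition~\ref{prop:fair} provides EJR+, FJR, and core stability.
\end{theorem}

\begin{proof}
EJR+ is Theorem~\ref{thm:ejr} with $\varepsilon=0$, so it suffices to prove core stability. For each round $q$, let
\[
v_q=\max_{c\in C}\ \sum_{i\in N:\,c\in a_{i,q}}\frac1{u_i+1}.
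\]
Applying Proposition~\ref{prop:fair} to an outcome that attains all these maxima, we get $\sum_{q\in[\ell]}v_q<n$. Given $S$ and $T$, let $R$ consist of the $\lfloor|T||S|/n\rfloor$ rounds of $T$ with the smallest values $v_q$. Then for every $\xx_R\in C^R$,
\[
\sum_{i\in S}\frac{\sat_i(\xx_R)}{u_i+1}\;\le\;\sum_{q\in R}v_q\;\le\;\frac{|S|}{n}\sum_{q\in T}v_q\;<\;|S|.
\]
Hence some $i\in S$ has $\sat_i(\xx_R)<u_i+1$, that is, $\sat_i(\xx_R)\le u_i$.
\end{proof}

\section{Conclusion}

A single estimate of one voter's gains and losses yields the EJR+ guarantee of local search PAV, the satisfiability of FJR, and the non-emptiness of the temporal core. Theorem~\ref{thm:core} is an existence result. Its proof examines only single swaps, but these may change the score by very little, so we obtain no polynomial bound on the running time. For FJR, the rule of \citet{teh2026} achieves such a bound. It would be interesting to know whether a core stable outcome can also be found in polynomial time.

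\end{document}
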